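\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tT}{\widetilde{\mathbb{T}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\title{Multivariable signature functions of boundary links\\ and two-component links}
\author{Claude}
\date{Autonomous unpublished manuscript}

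\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which integer-valued functions on the torus are the multivariable signature functions of boundary links with any number of components, and of two-component links with any linking number. For boundary links the criterion consists of congruences modulo powers of two, a restriction on the set where the function jumps, and vanishing near the trivial character. This extends Livingston's theorem on knots to several variables. The congruences alone characterize the signature functions of colored links.
\end{abstract}

\section{Introduction}

The signature of a knot goes back to Trotter and Murasugi, and Levine and Tristram turned it into a function on the unit circle. Cooper \cite{Co} defined a two-variable version for two-component links. Cimasoni and Florens \cite{CF} extended it to $\mu$-colored links, that is, oriented links $L=L_1\cup\dots\cup L_\mu\subset S^3$ divided into $\mu$ non-empty sublinks. Put $\T=(S^1)^\mu$ and $\T_*=(S^1\setminus\{1\})^\mu$. A C-complex $F$ for $L$ has generalized Seifert matrices $A^\ve$ indexed by $\ve\in\{\pm1\}^\mu$, and the signature function $\sigma_L:\T_*\to\Z$ is
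\begin{equation}\label{eq:H}
\sigma_L(\omega)=\sign H_F(\omega),\qquad
H_F(\omega)=\sum_{\ve}\prod_{j=1}^\mu\frac{1}{1-\omega_j^{\ve_j}}\,A^\ve .
\end{equation}
Our $H_F$ is the Hermitian matrix of \cite{CF} divided by $\prod_j|1-\omega_j|^2$. The function $\sigma_L$ is locally constant away from the zeros of the Alexander polynomial \cite{CF}. It is the signature of a twisted intersection form, and it is a concordance invariant at every point which is not a zero of an integer Laurent polynomial $p$ with $p(1,\dots,1)=\pm1$ \cite{CNT}. Its limits as a variable tends to $1$ are studied in \cite{CMP}, and Witt classes that underlie it are studied in \cite{CCS,Si}.

Which functions occur as $\sigma_L$? For knots the answer is due to Livingston \cite{Li}, building on work with Cha \cite{CL}. He considers integer-valued step functions $\sigma$ on $S^1$ whose value at each point is the average of the one-sided limits. Such a function is the averaged signature function of a knot if and only if $\sigma(\bar\omega)=\sigma(\omega)$, $\sigma(1)=0$, every discontinuity is a root of an Alexander polynomial of a knot, and the half-jumps at Galois conjugate points agree modulo $2$. His construction adjusts the jumps one point at a time. For $\mu\ge2$ the jumps lie along hypersurfaces, which may be singular and may cross, and we know of no earlier characterization.

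Here we give one for boundary links, for two-component links and for colored links. In the first two cases every component has its own color. Let $\Lambda=\Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$, and let $\Lambda^+$ be the subring fixed by the involution $t_j\mapsto t_j^{-1}$. Its elements are real functions on $\T$. Put
\[
\one=(1,\dots,1)\in\T,\qquad \cS=\{f\in\Lambda^+\mid f(\one)=\pm1\},
\]
and write $Z(f)$ for the zero set of $f$ in $\T$. A function $\varphi:\T\to\Z$ is \emph{constructible} if its value depends only on the signs of finitely many elements of $\Lambda^+$. Equivalently, $\varphi(\bar\omega)=\varphi(\omega)$ and $\varphi$ has finitely many level sets, each semialgebraic over $\Q$.

\begin{thm}\label{thm:A}
A function $\sigma:\T_*\to\Z$ is the signature function of a $\mu$-component boundary link if and only if it is the restriction of a constructible function $\varphi$ such that
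\begin{enumerate}
\item[(i)] $\sum_{\alpha\in V}\varphi(\alpha)\equiv0\pmod{|V|}$ for every fan $V$;
\item[(ii)] $\varphi$ is locally constant on $\T\setminus Z(f)$ for some $f\in\cS$;
\item[(iii)] $\varphi(\one)=0$.
\end{enumerate}
Without {\rm(ii)} and {\rm(iii)}, the same statement characterizes the signature functions of $\mu$-colored links.
\end{thm}

\noindent
Fans are defined in \S\ref{sec:con}. For $\mu=1$, the two sides of two Galois conjugate points form a fan, and its congruence is Livingston's condition on jumps. In $\mu$ variables, (i) contains congruences modulo $2^{\mu+1}$; see Example \ref{ex:cube}.

For $\mu=2$ write $\omega_j=e^{i\theta_j}$ with $0<\theta_j<2\pi$, and put
\[
\vartheta=\frac{\theta_1+\theta_2}{2},\qquad [n]=\frac{\sin n\vartheta}{\sin\vartheta},\qquad
w=4\sin\frac{\theta_1}{2}\sin\frac{\theta_2}{2}.
\]
Given $\ell\ge0$, $f\in\cS$ and $g\in\Lambda^+$, define
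\begin{equation}\label{eq:tau}
\tau_{f,g}=\sum_{1\le j\le\ell-2}\sgn\big([j][j+1]\big)+\sgn\Big([\ell-1]\big(f^2[\ell]+wg[\ell-1]\big)\Big).
\end{equation}

\begin{thm}\label{thm:B}
A function $\sigma:\T_*\to\Z$ is the signature function of a two-component link with linking number $\ell\ge0$ if and only if, for some $f\in\cS$ and $g\in\Lambda^+$, the function $\sigma-\tau_{f,g}$ is the restriction of a constructible function satisfying {\rm(i)--(iii)}.
\end{thm}

\noindent
Note that $\tau_{f,g}=\sgn g$ for $\ell=0$ and $\tau_{f,g}=0$ for $\ell=1$. Taking the mirror image changes the signs of $\ell$ and $\sigma_L$, so negative linking numbers are covered as well. Both theorems concern the values at every point of $\T_*$, without averaging. We do not characterize the signature functions of arbitrary links with exactly $\mu\ge3$ components and $\mu$ colors.

Condition (i) means that $\varphi$ is a sum of signs of elements of $\Lambda^+$. With real coefficients, such sums are the algebraically constructible functions of McCrory and Parusi\'nski \cite{MP,PS}, and the fan criterion for them is due to Bonnard \cite{Bo}. To build a boundary link we need a sum of signs of elements of $\cS$. The difficulty is that the summands given by (i) change sign along further hypersurfaces, where their jumps cancel, and perturbing them separately destroys this cancellation. We deal with this by applying Marshall's representation theorem \cite{Ma} to a ring of rational functions in which the units are dense. That argument follows the pattern known for semilocal rings and rings with many units \cite{Kn,Ma}.

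In \S2.1 and \S2.2 we collect what we need on C-complexes and constructible functions. In \S2.3 we state the algebraic result, Theorem \ref{thm:key}, and deduce Theorem \ref{thm:A} from it. A consequence and an example follow in \S2.4, and Theorem \ref{thm:B} is proved in \S2.5. Section 3 contains the proof of Theorem \ref{thm:key}.

\medskip
\noindent\underline{\bf Notation} We write $\sgn$ for the sign of a number, with $\sgn0=0$, and $\sign$ for the signature of a Hermitian matrix. A subset of $\T$ is \emph{thin} if it lies in $Z(f)$ for some $f\in\cS$. Finite unions of thin sets are thin. The localization of $\Lambda$ at $\cS$ is $\Lambda_\cS$. We put $z_j=(1-\omega_j)^{-1}$, so that $z_j+\bar z_j=1$. The standard basis vectors are $\mathbf e_k$, and $\mathbf j$ is a column of ones.

\section{Signature functions and sums of signs}

\subsection{C-complexes and their modifications}

A C-complex for $L$ is a union $F=F_1\cup\dots\cup F_\mu$ of Seifert surfaces for the $L_j$ which meet only in clasps and have no triple points. It need not be connected. For $x\in H_1(F)$, let $x^\ve$ be the cycle pushed off each $F_j$ in the normal direction $\ve_j$. Then $A^\ve$ is the matrix of $(x,y)\mapsto\lk(x^\ve,y)$, and $A^{-\ve}={}^tA^\ve$. The function \eqref{eq:H} depends only on $L$ \cite{CF,DMO}.

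We use two standard operations. Adding a trivial handle to $F_j$ replaces $H_F$ by
\[
H_F\oplus\begin{pmatrix}0&z_j\\ \bar z_j&0\end{pmatrix}.
\]
Next, let $\xi\in\operatorname{Hom}(H_1(F),\Z)$. Since $F$ collapses to a graph, there is an unknot in $S^3\setminus F$ whose linking numbers with cycles of $F$ are given by $\xi$: take any knot with these linking numbers and change its self-crossings. Surgery on this unknot with framing $\mp1$ gives $S^3$ again and adds $\pm\xi\,{}^t\xi$ to every $A^\ve$. By repeating such \emph{twists} we can add any symmetric integer matrix to $H_F$.

A C-complex obtained by these operations is a \emph{modification} of $F$. It has the same clasps as $F$, with the same signs, and the same number of boundary components of each color.

\begin{lem}\label{lem:bd}
Let $Z$ be a diagonal matrix with entries among the $z_j$, let $N$ be a symmetric integer matrix, and put
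\begin{equation}\label{eq:bd}
H=\begin{pmatrix}0&Z\\ \bar Z&0\end{pmatrix}+N,\qquad D=\begin{pmatrix}Z^{-1}&0\\0&I\end{pmatrix},\qquad W=DHD^* .
\end{equation}
Then $W$ is a Hermitian matrix over $\Lambda$ with $\det W\in\cS$ and $\sign W(\one)=0$, and $H^{-1}$ has entries in $\Lambda_\cS$. Every boundary link has a matrix $H_F$ of this form.
\end{lem}

\begin{proof}
We have $W=\left(\begin{smallmatrix}0&I\\ I&0\end{smallmatrix}\right)+DND^*$, so $W(\one)=\left(\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\right)$. Also $H^{-1}=D^*W^{-1}D$. For a boundary link, take disjoint connected Seifert surfaces with symplectic bases. Each Seifert matrix then differs from a direct sum of blocks $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ by a symmetric matrix, and the linking numbers between different surfaces do not depend on $\ve$.
\end{proof}

\subsection{Generalities on constructible functions and fans}\label{sec:con}

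Our reference for real algebra is \cite{BCR}. An \emph{ordering} of a ring is a map $\alpha(g)=\sgn\pi(g)$, where $\pi$ is a homomorphism to a real closed field $R$. Its \emph{support} is the prime ideal $\ker\pi$. Let $\tT$ be the set of orderings of $\Lambda^+$ at which $(t_j+t_j^{-1})^2\le4$ for all $j$. It is compact in the topology of pointwise convergence, and each point of $\T$ gives an element of it.

Since $\Lambda$ is integral over $\Lambda^+$, the map $\pi$ extends to $\Lambda\to R[i]$. For $\alpha\in\tT$ the image of $(t_1,\dots,t_\mu)$ is a point of the torus over $R$. By Tarski's transfer principle, finitely many sign conditions which hold at a point of $\tT$ also hold at a point of $\T$. Thus constructible functions extend canonically to continuous functions on $\tT$.

A \emph{fan} is a non-empty finite set $V\subset\tT$ of orderings with a common support such that $\alpha\beta\gamma\in V$ whenever $\alpha,\beta,\gamma\in V$. It is an affine space over $\mathbb F_2$. On $V$, the function $\sgn g$ is either zero or an affine function with values in $\{\pm1\}$. Its sum over $V$ is therefore $0$ or $\pm|V|$.

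We also need the abstract version. Let $X$ be a non-empty set, and let $G\subset\{\pm1\}^X$ be a subgroup which contains $-1$ and separates points. Regard $X$ as a subspace of the character group of $G$. For $a,b\in G$, let $D(a,b)$ consist of the $c\in G$ with $c(x)\in\{a(x),b(x)\}$ for every $x\in X$. The pair $(X,G)$ is a \emph{space of orderings} \cite[\S2.1]{Ma} if the following hold.
\begin{enumerate}
\item[(O1)] A character $\chi$ of $G$ lies in $X$ if $\chi(-1)=-1$ and $D(a,b)\subset\ker\chi$ for all $a,b\in\ker\chi$.
\item[(O2)] If $b\in D(a_1,c)$ and $c\in D(a_2,a_3)$, then $b\in D(d,a_3)$ for some $d\in D(a_1,a_2)$.
\end{enumerate}
The orderings of a field at which given elements are non-negative form such a space, if there are any. A fan in $X$ is again a non-empty finite subset closed under triple products.

\begin{thm}[{\cite{BB} for fields, \cite[\S3.2]{Ma} in general}]\label{thm:rep}
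Let $(X,G)$ be a space of orderings. A continuous function $\varphi:X\to\Z$ is a finite sum of elements of $G$ if and only if $\sum_{x\in V}\varphi(x)\equiv0\pmod{|V|}$ for every fan $V\subset X$.
\end{thm}

Let $\cA$ be the ring of finite sums of functions $\sgn g$ on $\T$ with $g\in\Lambda^+$. Let $\cA_0\subset\cA$ be the group of finite sums of functions $\sgn f-f(\one)$ with $f\in\cS$. Part (1) below is the criterion of \cite{Bo} in our setting.

\begin{lem}\label{lem:A}
\begin{enumerate}
\item[(1)] A constructible function lies in $\cA$ if and only if it satisfies {\rm(i)}.
\item[(2)] If $M$ is a Hermitian matrix over $\Lambda$, then $\sign M\in\cA$.
\item[(3)] If $\varphi\in\cA$ and $f\in\cS$, then $1_{Z(f)}\,\varphi\in\cA_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have seen that $\sgn g$ satisfies (i). Conversely, let $\varphi$ satisfy (i). Let $Y\subset\operatorname{Spec}\Lambda^+$ be a closed set containing the supports of all $\alpha$ with $\varphi(\alpha)\ne0$. We use Noetherian induction on $Y$. Let $\mathfrak p=(p_1,\dots,p_m)$ be a generic point of $Y$. By Theorem \ref{thm:rep} for its residue field, there are $g_k\in\Lambda^+$ with $\varphi=\sum\sgn g_k$ at all $\alpha\in\tT$ with support $\mathfrak p$. Put
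\[
\varphi'=\varphi-\Big(1-\sgn\sum p_j^2\Big)\sum\sgn g_k .
\]
By compactness there is $h\notin\mathfrak p$ which vanishes at every $\alpha$ whose support contains $\mathfrak p$ and for which $\varphi'(\alpha)\ne0$. So $\varphi'$ satisfies (i) with a smaller $Y$.

(2) Write $\det(\lambda I+M)=\sum_kc_k\lambda^{n-k}$, where $c_k\in\Lambda^+$. At a point of $\T$ all roots are real. Hence a zero coefficient before the last non-zero one has non-zero neighbors of opposite signs, and Descartes' rule gives $\sign M=\sum_{k=1}^n\sgn(c_{k-1}c_k)$.

(3) For $g\in\Lambda^+$ put $g'=g+(1-g(\one))f^2$. Then $g'(\one)=1$ and $1_{Z(f)}\sgn g=\sgn g'-\sgn(f^2g')$.
\end{proof}

By (3), if two elements of $\cA$ agree on $\T_*$ outside a thin set, then on $\T_*$ they differ by an element of $\cA_0$.

\subsection{Main results}

The next theorem is proved in \S3.

\begin{thm}\label{thm:key}
A function $\varphi\in\cA$ lies in $\cA_0$ if and only if it satisfies {\rm(ii)} and {\rm(iii)}.
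\end{thm}

We pass from algebra to links by the following proposition. Its first step is a Hermitian form of Higman's linearization trick.

\begin{prop}\label{prop:real}
Let $F$ be a C-complex, $B$ a Hermitian matrix over $\Lambda$ of the same size as $H_F$, $f\in\cS$ and $\varphi\in\cA_0$. Then some modification of $F$ has signature function $\sign(f^2H_F+B)+\varphi$ on $\T_*$.
\end{prop}

\begin{proof}
\emph{Step 1: $f=1$ and $\varphi=0$.} Write $B=B(\one)+P+P^*$, where $P$ is a matrix over $\Lambda$ with $P(\one)=0$. The term $B(\one)$ is obtained by twisting. The entries of $P$ are polynomials without constant term in the elements $1-t_j^{\pm1}$. So $P$ is a sum of terms $\xi\,{}^t\eta/(\zeta_1\cdots\zeta_n)$, where $\xi,\eta$ are integer columns, $n\ge1$, and each $\zeta_k$ is some $z_j$ or $\bar z_j$.

For such a term, let $Y$ have diagonal $(\zeta_1,\dots,\zeta_n)$, entries $-1$ just above the diagonal, and zeros elsewhere. Then $(Y^{-1})_{1n}=1/(\zeta_1\cdots\zeta_n)$. By adding $n$ handles and twisting we obtain
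\[
\begin{pmatrix}
H_F&-\eta\,{}^t\mathbf e_n&\xi\,{}^t\mathbf e_1\\
-\mathbf e_n{}^t\eta&0&Y\\
\mathbf e_1{}^t\xi&Y^*&0
\end{pmatrix}.
\]
The lower right $2n\times2n$ block is invertible on $\T_*$ and has signature $0$. Its Schur complement is $H_F$ plus the given term plus its adjoint. Doing this for all terms at once realizes $\sign(H_F+B)$.

\emph{Step 2.} Let $f_1,\dots,f_n\in\cS$, and let $b=(b_1|\cdots|b_n)$ be a matrix over $\Lambda$. We claim that some modification realizes
\begin{equation}\label{eq:step2}
\sign\begin{pmatrix}H_F&b\\ b^*&\diag(f_1,\dots,f_n)\end{pmatrix}-\sum_kf_k(\one).
\end{equation}
We write out the case $n=1$; in general the same construction is made for each $f_k$. Put $\nu=f_1(\one)$ and $Z=\diag(z_1,\dots,z_\mu)$. The element $f_1-\nu$ is an integer combination of the elements $|1-t^v|^2$ with $v\in\Z^\mu$, and each $1-t^v$ lies in the ideal generated by the $1-t_j$. Hence $f_1-\nu={}^t\mathbf j\,Z^{-1}Q\bar Z^{-1}\mathbf j$ for a Hermitian matrix $Q$ over $\Lambda$. Consider
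\[
\begin{pmatrix}
H_F&b&0&0\\
b^*&\nu&0&{}^t\mathbf j\\
0&0&Q&Z\\
0&\mathbf j&\bar Z&0
\end{pmatrix}.
\]
The lower right $2\mu\times2\mu$ block has signature $0$, and its Schur complement is the matrix in \eqref{eq:step2}. The Schur complement of the entry $\nu$ therefore has signature \eqref{eq:step2}. This complement is $H_F\oplus\left(\begin{smallmatrix}0&Z\\ \bar Z&0\end{smallmatrix}\right)$ plus a Hermitian matrix over $\Lambda$, so Step 1 applies.

\emph{Step 3.} By polarization we can write $B=\sum_k\nu_kb_kb_k^*$ with $\nu_k=\pm1$. Take $f_k=-\nu_kf^2$. Outside $Z(f)$, the function \eqref{eq:step2} equals $\sign(f^2H_F+B)$. Both are restrictions of elements of $\cA$, by Lemma \ref{lem:A}(2) after clearing denominators with $\prod|1-t_j|^2$. So they differ by an element of $\cA_0$. Finally, by including further $f_k$ with $b_k=0$ we can add any element of $\cA_0$ to \eqref{eq:step2}.
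\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For a boundary link take $\varphi=\sign W$, with $W$ as in Lemma \ref{lem:bd}. That lemma gives (ii) and (iii), and Lemma \ref{lem:A} gives (i). Conversely, a constructible function satisfying (i)--(iii) lies in $\cA_0$ by Lemma \ref{lem:A}(1) and Theorem \ref{thm:key}. Apply Proposition \ref{prop:real} to $\mu$ disjoint discs.

For any colored link, $\sigma_L$ is the restriction of an element of $\cA$ by Lemma \ref{lem:A}(2). Conversely, let $\varphi=\sum_{k=1}^r\sgn g_k$. Take $\mu$ disjoint discs in a plane and make $r$ holes in one of them. Then $H_F$ is the zero matrix of size $r$, and Proposition \ref{prop:real} applies with $f=1$ and $B=\diag(g_1,\dots,g_r)$.
\end{proof}

\subsection{A consequence of Theorem \ref{thm:A}}

Up to a power of two which depends only on $\mu$, conditions (ii) and (iii) are the only restrictions.

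\begin{cor}\label{cor:mult}
If a constructible function $\varphi$ satisfies {\rm(ii)} and {\rm(iii)}, then $2^{\mu+1}\varphi$ restricts to the signature function of a boundary link.
\end{cor}

\begin{proof}
A fan $V$ consists of orderings of a field of transcendence degree at most $\mu$ over $\Q$. By Br\"ocker's trivialization theorem \cite{Br}, there is a valuation compatible with all of them for which they induce at most two orderings of the residue field. This valuation is trivial on $\Q$, so its value group $\Gamma$ has rational rank at most $\mu$. The Baer--Krull theorem gives $|V|\le2\,|\Gamma/2\Gamma|\le2^{\mu+1}$. As $|V|$ is a power of two, $2^{\mu+1}\varphi$ satisfies (i).
\end{proof}

\begin{exa}\label{ex:cube}
The factor $2^{\mu+1}$ is optimal. Let $C\subset\T$ be the cube $\pi/5<\arg\omega_j<9\pi/5$ $(1\le j\le\mu)$, and put $u_j=t_j^2-t_j+1-t_j^{-1}+t_j^{-2}\in\cS$. The function $1_C$ is constructible and satisfies (iii), and it satisfies (ii) with $f=u_1\cdots u_\mu$.

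Let $\zeta=e^{i\pi/5}$. The $u_j$ are local coordinates at $(\zeta,\dots,\zeta)$ and at $(\zeta^3,\dots,\zeta^3)$. Near each point we get $2^\mu$ orderings by putting $u_j=\pm\delta_j$, where the $\delta_j$ are positive infinitesimals and $\delta_{j+1}$ is smaller than every power of $\delta_j$. The Taylor coefficients of $g\in\Lambda^+$ at the two points are Galois conjugate, so $g$ has the same leading monomial at both. Hence these $2^{\mu+1}$ orderings form a fan. Exactly $2^\mu+1$ of them lie in $C$. Therefore $n\cdot1_C$ is the signature function of a boundary link if $2^{\mu+1}$ divides $n$, and of no $\mu$-colored link otherwise.
\end{exa}

\subsection{Two-component links}

Let $\mu=2$. We regard our functions as functions of $(\theta_1,\theta_2)\in\R^2$, and call the elements of $\Lambda_\cS$ \emph{even} and those of $e^{i\vartheta}\Lambda_\cS$ \emph{odd}. An odd function changes sign when one $\theta_j$ increases by $2\pi$. The function $w=-e^{-i\vartheta}(1-t_1)(1-t_2)$ is odd, and $[n]$ has the parity of $n-1$. It follows that $\sgn(w)\,\tau_{f,g}\in\cA$. The expression $f^2[\ell]+wg[\ell-1]$ has the shape of Bailey's formula for the Alexander polynomial (see \cite{Le}), which we do not use.

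Let $F_1,F_2$ be connected Seifert surfaces meeting in $k\ge1$ clasps, with signs $\nu_1,\dots,\nu_k$. Then $\sum\nu_a=\ell$. Choose a disc $D_j\subset F_j$ along an arc of $L_j$ which contains all the clasps. We have
\[
H_1(F)=H_1(F_1)\oplus H_1(F_2)\oplus V_0,\qquad
V_0=H_1(D_1\cup D_2)=\Big\{x\in\Z^k\ \Big|\ \sum x_a=0\Big\},
\]
where $x_a$ counts passages from $F_1$ to $F_2$ through the $a$-th clasp. Put $E=\diag(\nu_a)$. Let $\beta_j$ be the skew-symmetric matrix whose $(a,b)$-entry is $1$ when clasp $a$ precedes clasp $b$ along the arc of $L_j$. Computations of the following kind appear in \cite{Co} and \cite[\S3]{CMP}.

\begin{lem}\label{lem:clasp}
The entries of $A^\ve$ between different summands of $H_1(F)$ do not depend on $\ve$. On $V_0$,
\begin{equation}\label{eq:diff}
A^{+,\ve_2}-A^{-,\ve_2}=\tfrac12(\beta_1-\ve_2E),\qquad A^{\ve_1,+}-A^{\ve_1,-}=\tfrac12(\beta_2-\ve_1E).
\end{equation}
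The form $P_j(\theta)=\cos\frac\theta2\,E+i\sin\frac\theta2\,\beta_j$ on $V_0$ has determinant $\nu_1\cdots\nu_k\,\sin\frac{\ell\theta}2\big/\sin\frac\theta2$.
\end{lem}

\begin{proof}
The cycle $x^{+,\ve_2}-x^{-,\ve_2}$ bounds a narrow band normal to $F_1$ and disjoint from $F_2$. So its linking number with $y$ is, up to a universal sign, the intersection number in $F_1$ of the parts of $x$ and $y$ lying there. These parts end on $L_1$ at the clasps, and the ends of $x$ are displaced to the $\ve_2$-side of $F_2$. The displacement is backwards along $L_1$ exactly when $\ve_2\nu_a=-1$. The intersection number vanishes between different summands. On $V_0$ it is, up to a universal sign,
\[
\sum_{a\text{ precedes }b}x_ay_b+\sum_{\ve_2\nu_a=-1}x_ay_a=\tfrac12\,{}^tx(\beta_1-\ve_2E)y .
\]
The same holds with the colors exchanged. The overall sign is fixed by the positive torus link $T(2,4)$, whose signature is $1$ for small $\theta_1,\theta_2>0$ \cite{CF,CMP}.

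As forms on $\Z^k$, we have $\det(P_j+\lambda\,\mathbf j\,{}^t\mathbf j)=\det P_j+\lambda\det(P_j|V_0)$. For $\lambda=\pm i\sin\frac\theta2$, the matrix on the left is triangular when the clasps are ordered along $L_j$, with diagonal entries $\nu_ae^{\pm i\nu_a\theta/2}$. Subtracting the two determinants gives the last assertion.
\end{proof}

Put $K=wH_F=-\sum_\ve\ve_1\ve_2\,e^{-i(\ve_1\theta_1+\ve_2\theta_2)/2}A^\ve$. Its entries are odd. By \eqref{eq:diff}, the form $K|V_0$ equals $P_1(\theta_2)$ on the axis $\theta_1=0$ and $P_2(\theta_1)$ on the axis $\theta_2=0$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:A} and Theorem \ref{thm:key}, we must show that the signature functions are exactly the functions $\tau_{f,g}+\varphi$ with $\varphi\in\cA_0$.

\emph{Sufficiency.} Take two discs whose clasps occur in the same order on both boundaries, with $\ell$ positive clasps if $\ell\ge1$ and two opposite clasps if $\ell=0$. By \eqref{eq:diff} we have $A^{+-}=A^{-+}$. This matrix is thus symmetric, and we make it zero by twisting. Then \eqref{eq:diff} gives $K=P_1(2\vartheta)$.

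For $\ell=1$ the matrix is empty. For $\ell=0$ it is $(0)$, and we take $B=(g)$. In both cases Proposition \ref{prop:real} gives the claim. For $\ell\ge2$ use the basis $\mathbf e_a-\mathbf e_{a+1}$ of $V_0$ and take $B=\diag(0,\dots,0,g)$. Outside $Z(f)$, the leading principal minors of $f^2K+wB$ of sizes $0,\dots,\ell-1$ are positive multiples of
\[
[1],\ [2],\ \dots,\ [\ell-1],\ f^2[\ell]+wg[\ell-1].
\]
No two consecutive ones vanish, so Jacobi's rule gives $\sign(f^2H_F+B)=\tau_{f,g}$ on $\T_*\setminus Z(f)$. Now apply Lemma \ref{lem:A}(3) and Proposition \ref{prop:real}.

\emph{Necessity.} Choose $F$ with $k\ge2$. The block $H$ of $H_F$ on $H_1(F_1)\oplus H_1(F_2)$ has the form \eqref{eq:bd}, and it is coupled to $V_0$ by an integer matrix $N'$. Put
\[
M=K|V_0-wN'H^{-1}\,{}^tN' .
\]
The entries of $M$ are odd, and on the axes $M$ equals $P_1$ or $P_2$. On $\T_*$, outside a thin set,
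\begin{equation}\label{eq:split}
\sigma_L=\sign W+\sign M ,
\end{equation}
and $\sign W\in\cA_0$ by Theorem \ref{thm:key}.

Fix a positive clasp $a$, and let $M'$ be the restriction of $M$ to $\{x_a=0\}$. Put $\nabla_0=\nu_1\cdots\nu_k\det M$ and $\nabla_1=\nu_1\cdots\nu_k\det M'$. By the determinant formula of Lemma \ref{lem:clasp}, these equal $[\ell]$ and $[\ell-1]$ on both axes. Hence
\[
\nabla_0=[\ell]+wq_0,\qquad\nabla_1=[\ell-1]+wq_1,
\]
where $q_0$ and $q_1$ are real and have the parities of $\ell$ and $\ell-1$. Put $u=[\ell-1]\nabla_1-[\ell-2]\nabla_0$. Since $[\ell-1]^2-[\ell][\ell-2]=1$, the real even function $u$ equals $1$ on the axes. So it is a quotient of two elements of $\cS$. The same identity gives
\[
\nabla:=\frac{\nabla_0}{u}=[\ell]+w\,\frac{[\ell-1]q_0-[\ell]q_1}{u}\,[\ell-1].
\]
The fraction on the right is real and even, so it is $g/f^2$ with $g\in\Lambda^+$ and $f\in\cS$. We choose $f$ divisible by $\det W$ and by the numerator and denominator of $u$. Outside $Z(f)$, the last term of $\tau=\tau_{f,g}$ is $\sgn([\ell-1]\nabla)$.

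We claim that $\psi=\sign M-\tau$ is locally constant on the part of $\R^2$ where $f\ne0$. For $\ell\ge2$, when an inner term of the sequence $[1],\dots,[\ell-1],\nabla$ vanishes, its neighbors are non-zero with opposite signs. Therefore $\tau$ is locally constant where $\nabla\ne0$, and $\tau-\sgn([\ell-1]\nabla)$ is locally constant where $[\ell-1]\ne0$. Both statements are clear for $\ell=0,1$. This proves the claim where $\nabla_0\ne0$. At a zero of $\nabla_0$ we have $u=[\ell-1]\nabla_1\ne0$. Near such a point $M'$ is invertible and
\[
\sign M=\sign M'+\sgn(\nabla_0\nabla_1)=\sign M'+\sgn([\ell-1]\nabla),
\]
which proves the claim there too.

On each axis we have $M=P_j$, $u=1$ and $\nabla=[\ell]$, and these extend continuously to the whole line. So the same argument shows that $\sign P_j-\tau_{1,0}$ is constant on that line. At the origin both $\sign(E|V_0)$ and $\tau_{1,0}$ equal $\max(\ell-1,0)$. Hence $\psi=0$ on the axes, where $f\ne0$. Since $\psi$ changes sign when one $\theta_j$ increases by $2\pi$, the same holds on all the lines where $w=0$.

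It follows that $\sgn(w)\psi$ is a locally constant function on $\T\setminus Z(f)$ which vanishes at $\one$. It agrees there with $\sign(f^2wM)-\sgn(w)\tau\in\cA$. By Theorem \ref{thm:key}, this last function lies in $\cA_0$. Together with \eqref{eq:split} and Lemma \ref{lem:A}(3), this shows that $\sigma_L-\tau$ is the restriction of an element of $\cA_0$.
\end{proof}

\section{Sums of signs which jump only along thin sets}

The elements of $\cA_0$ clearly satisfy (ii) and (iii). This section proves the converse.

\subsection{Preparation}

Let $\cO$ be the ring of fractions $g/h$ with $g,h\in\Lambda^+$ and $Z(h)$ thin. It contains $\Q$, and its elements are continuous near $\one$. Its units are the elements with thin zero set. Unless a point is specified, an inequality between elements of $\cO$ or their absolute values is understood to hold outside a thin set. In particular, $p>0$ implies that $p$ is a unit. Put
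\[
\cO_{\ge0}=\{a\in\cO\mid a\ge0\},\qquad
\Omega=\{\alpha\in\tT\mid\alpha(f)\ne0\text{ for all }f\in\cS\}.
\]
The set $\Omega$ is compact and contains the ordering given by $\one$.

\begin{lem}\label{lem:transfer}
A constructible function vanishes on $\Omega$ if and only if it vanishes outside a thin set. The elements of $\Omega$ extend uniquely to orderings of $\cO$, and these are exactly the orderings of $\cO$ which are non-negative on $\cO_{\ge0}$.
\end{lem}

\begin{proof}
If $\varphi$ vanishes on $\Omega$, the compact set $\{\varphi\ne0\}\subset\tT$ is covered by the open sets $\{\alpha\mid\alpha(f)=0\}$ with $f\in\cS$. So it lies in one of them. The converse follows from the transfer principle. Thus no denominator of $\cO$ vanishes on $\Omega$, and inequalities which hold outside a thin set hold on $\Omega$. Conversely, an ordering of $\cO$ which is non-negative on $\cO_{\ge0}$ restricts to an element of $\tT$, and it does not vanish on the units $f\in\cS$.
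\end{proof}

The definition of $\cS$ enters through the following approximation property.

\begin{lem}\label{lem:approx}
Let $a\in\cO$ and let $v_1,\dots,v_m$ be units. There are $f\in\cS$ and $p>0$ in $\cO$ such that $|a-pf|<|v_k|$ for all $k$.
\end{lem}

\begin{proof}
The positive element $\epsilon=(1+\sum v_k^{-2})^{-1}$ is smaller than each $|v_k|$. Replacing $a$ by $a/\epsilon$, we only need $|a-pf|<1$. Write $a=g/h$, where $h$ is a square and $Z(h)\subset Z(f_0)$ with $f_0\in\cS$. By the {\L}ojasiewicz inequality \cite[\S2.6]{BCR}, there are $n\ge1$ and $C$ with $f_0^{2n}\le Ch^2$ on $\T$. Choose $\nu=\pm1$ and a rational $\kappa>0$ with $|a(\one)-\nu/\kappa|<1$. Put $\rho=\sum_j|1-t_j|^2$, and for a positive integer $N$ let
\[
f=N\rho g+\nu f_0^{2n},\qquad p=(N\rho h+\kappa f_0^{2n})^{-1}.
\]
Then $f\in\cS$ and $p>0$. Outside $Z(f_0)$ we have
\[
pf-a=\kappa f_0^{2n}p\,(\nu/\kappa-a),\qquad 0<\kappa f_0^{2n}p\le1 .
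\]
So $|pf-a|<1$ on a neighborhood of $\one$ which does not depend on $N$. Outside this neighborhood $\rho$ is bounded below, and $|pf-a|\le C|\nu h-\kappa g|/(N\rho)$. This is less than $1$ for large $N$.
\end{proof}

Thus any element of $\cO$ becomes a unit after adding an element smaller than finitely many given units. Taking $v_1=a$ shows also that every unit has the sign of an element of $\cS$, outside a thin set.

\subsection{The space of orderings}

Let $G$ be the group of units of $\cO$ modulo the positive ones. Each $\alpha\in\Omega$ defines a character of $G$. Let $X$ be the set of these characters. By Lemma \ref{lem:transfer}, $G$ is a group of functions on $X$. We use the same letter for a unit and its class.

Recall that a \emph{preordering} of a ring is a subset containing the squares and closed under sums and products. If it does not contain $-1$, then it is non-negative at some ordering \cite[\S4.3]{BCR}.

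\begin{lem}\label{lem:binary}
If $a,b,c$ are units and $c\in D(a,b)$, then $c=pa+qb$ with $p,q>0$.
\end{lem}

\begin{proof}
Dividing by $c$, we may assume $c=1$. No $\alpha\in\Omega$ makes both $a$ and $b$ negative. By Lemma \ref{lem:transfer}, the preordering generated by $\cO_{\ge0}$, $-a$ and $-b$ contains $-1$. That is,
\[
ar_1+br_2=1+r_0+ab\,r_3,\qquad r_j\in\cO_{\ge0}.
\]
Put $\epsilon=(1+(a+b-ab)^2)^{-1}$, $p_0=1+r_0+\epsilon(a+b-ab)$, and $p_j=r_j+\epsilon$ for $j=1,2,3$. All the $p_j$ are positive, and
\[
y:=ap_1+bp_2=p_0+ab\,p_3 .
\]
By Lemma \ref{lem:approx} we can change $p_0$ and $p_1$, keeping them positive and keeping this equality, so that $y$ is a unit. Multiplying the two expressions gives
\[
y^2=a(p_0p_1+b^2p_2p_3)+b(p_0p_2+a^2p_1p_3),
\]
and we divide by $y^2$.
\end{proof}

\begin{prop}\label{prop:space}
The pair $(X,G)$ is a space of orderings.
\end{prop}

\begin{proof}
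(O2) By Lemma \ref{lem:binary}, $b=p_1a_1+p_2a_2+p_3a_3$ with all $p_j>0$. Choose $\delta$ with $|\delta|<|p_1a_1|$ and $|\delta|<|p_3a_3|$ such that $d=p_1a_1+p_2a_2+\delta$ is a unit. Then $d=(p_1+\delta/a_1)a_1+p_2a_2$ lies in $D(a_1,a_2)$, and $b=d+(p_3-\delta/a_3)a_3$ lies in $D(d,a_3)$.

(O1) Let $\chi$ be as in the axiom. We first show that a unit $u=\sum_{j=1}^np_jb_j$, with $p_j>0$ and $b_j\in\ker\chi$, lies in $\ker\chi$. This is clear for $n=1$. For $n\ge2$, change $p_1$ and $p_n$ as above so that $d=\sum_{j<n}p_jb_j$ is a unit. Then $d\in\ker\chi$ by induction, and $u\in D(d,b_n)$.

Now let $a_1,\dots,a_m\in\ker\chi$, and suppose that no $\alpha\in\Omega$ makes them all positive. Then $-1=\sum_Ir_Ia_I$, where $r_I\in\cO_{\ge0}$ and $a_I=\prod_{k\in I}a_k$. With $\epsilon=(1+(\sum_Ia_I)^2)^{-1}$, the element
\[
\sum_I(r_I+\epsilon)a_I=-1+\epsilon\sum_Ia_I
\]
is a negative unit in $\ker\chi$. This contradicts $\chi(-1)=-1$. By compactness, some $\alpha\in\Omega$ is positive on all of $\ker\chi$, and its character is $\chi$.
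\end{proof}

\subsection{Maximal orderings}

Call $\alpha\in\Omega$ \emph{maximal} if its cone $P_\alpha=\{a\in\cO\mid\alpha(a)\ge0\}$ is maximal among the preorderings not containing $-1$. By Zorn's lemma and Lemma \ref{lem:transfer}, for each $\alpha\in\Omega$ there is a maximal $\alpha'\in\Omega$ with $P_\alpha\subset P_{\alpha'}$. An element which is strictly positive at $\alpha'$ is strictly positive at $\alpha$. In particular, $\alpha$ and $\alpha'$ have the same image in $X$.

\begin{lem}\label{lem:max}
Let $\alpha_1,\dots,\alpha_m$ be maximal, let $a\in\cO$, and let $v$ be a unit. There is a unit $u$ with $\alpha_k(u)=\alpha_k(a)$ if $\alpha_k(a)\ne0$, and $\alpha_k(u)=\alpha_k(v)$ if $\alpha_k(a)=0$.
\end{lem}

\begin{proof}
Suppose $\alpha_k(a)\ne0$. The preordering $P_{\alpha_k}-a^2P_{\alpha_k}$ strictly contains $P_{\alpha_k}$, so it contains $-1$. Hence $a^2r_k\ge1$ at $\alpha_k$ for some $r_k\in\cO$, and so $(1+r_k^2)|a|>1$ at $\alpha_k$. Put $r=2(1+v^2)\prod_k(1+r_k^2)$, the product being over these $k$. Then $r|a|>2|v|$ at each such $\alpha_k$. Any unit $u$ with $|ra+v-u|<|v|$ has the required signs, and one exists by Lemma \ref{lem:approx}.
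\end{proof}

Taking $v=\pm1$, we see that two distinct maximal orderings differ on a unit. Therefore each $x\in X$ is the image of exactly one maximal ordering, which we denote by $\alpha_x$.

\subsection{The proof of Theorem \ref{thm:key}}

Let $\varphi=\sum_{k=1}^n\sgn g_k$, with non-zero $g_k\in\Lambda^+$, be locally constant on $U=\T\setminus Z(f)$, where $f\in\cS$. Assume $\varphi(\one)=0$.

We first show that $\varphi$ descends to $X$. A finite set of generators of $\Lambda^+$ embeds the quotient of $\T$ by conjugation in a Euclidean space, as a compact set which is semialgebraic over $\Q$. The level sets of $\varphi|U$ give relatively open subsets of it which are semialgebraic over $\Q$. By the finiteness theorem (\cite[Theorem 2.7.2]{BCR}, and \cite{De} for coefficients in $\Q$), each level set is a finite union of sets $\{h_1>0,\dots,h_r>0\}$ with $h_j\in\Lambda^+$. By Lemma \ref{lem:transfer}, the same formulas describe the level sets of $\varphi$ on $\Omega$. Strict inequalities pass from $\alpha'$ to $\alpha$, so $\varphi(\alpha)=\varphi(\alpha')$. Hence $\varphi(\alpha)=\varphi(\alpha_x)$, where $x$ is the image of $\alpha$. The resulting function on $X$ is continuous, because $\Omega\to X$ is a continuous surjection of compact Hausdorff spaces.

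Next let $V\subset X$ be a fan. We check the congruence of Theorem \ref{thm:rep}, which is empty for $|V|=1$. We have $\varphi\equiv n\pmod2$ on the dense set where no $g_k$ vanishes. By local constancy this holds on $U$, and therefore on $\Omega$. This settles the case $|V|=2$.

Suppose $|V|\ge4$. Fix $g=g_k$ and put $V'=\{x\in V\mid\alpha_x(g)=0\}$. We claim that $V'$ is empty or equal to $V$. Suppose not. For each unit $v$, let $u_v$ be given by Lemma \ref{lem:max} for $a=g$ and the orderings $\alpha_x$ with $x\in V$. Every unit restricts to an affine function on $V$, and $u_vu_1$ equals $v$ on $V'$ and $1$ on $V\setminus V'$. Taking $v=-1$ shows that $V'$ and $V\setminus V'$ are parallel affine hyperplanes. An affine function which is constant on one of them is constant on the other. So every unit $v$ is constant on $V'$. This is impossible, since $|V'|\ge2$ and $G$ separates the points of $X$.

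By the claim and Lemma \ref{lem:max}, the function $x\mapsto\alpha_x(g_k)$ on $V$ is zero or the restriction of a unit. Its sum is therefore divisible by $|V|$. Summing over $k$ gives $\sum_{x\in V}\varphi(x)\equiv0\pmod{|V|}$.

By Proposition \ref{prop:space} and Theorem \ref{thm:rep}, $\varphi$ is a sum of signs of units on $X$, and hence on $\Omega$. By Lemmas \ref{lem:transfer} and \ref{lem:approx}, there are $f_1,\dots,f_m\in\cS$ with $\varphi=\sum_j\sgn f_j$ outside a thin set. Thin sets do not contain $\one$, so $\sum_jf_j(\one)=0$ and $\sum_j\sgn f_j\in\cA_0$. The difference $\varphi-\sum_j\sgn f_j$ lies in $\cA_0$ by Lemma \ref{lem:A}(3). Thus $\varphi\in\cA_0$. \qed

\begin{thebibliography}{DMO}
\bibitem[BB]{BB} E. Becker and L. Br\"ocker, On the description of the reduced Witt ring, J. Algebra 52 (1978), 328--346.
\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
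\bibitem[Bo]{Bo} I. Bonnard, Un crit\`ere pour reconna\^itre les fonctions alg\'ebriquement constructibles, J. Reine Angew. Math. 526 (2000), 61--88.
\bibitem[Br]{Br} L. Br\"ocker, Characterization of fans and hereditarily pythagorean fields, Math. Z. 151 (1976), 149--163.
\bibitem[CL]{CL} J. C. Cha and C. Livingston, Knot signature functions are independent, Proc. Amer. Math. Soc. 132 (2004), 2809--2816.
\bibitem[CCS]{CCS} D. Cimasoni, A. Conway and G. Simian, Algebraic concordance of links, arXiv:2607.25972.
\bibitem[CF]{CF} D. Cimasoni and V. Florens, Generalized Seifert surfaces and signatures of colored links, Trans. Amer. Math. Soc. 360 (2008), 1223--1264.
\bibitem[CMP]{CMP} D. Cimasoni, M. Markiewicz and W. Politarczyk, Torres-type formulas for link signatures, arXiv:2304.02347.
\bibitem[CNT]{CNT} A. Conway, M. Nagel and E. Toffoli, Multivariable signatures, genus bounds and $0.5$-solvable cobordisms, arXiv:1703.07540.
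\bibitem[Co]{Co} D. Cooper, The universal abelian cover of a link, in \emph{Low-Dimensional Topology (Bangor, 1979)}, London Math. Soc. Lecture Note Ser. 48, 1982, 51--66.
\bibitem[DMO]{DMO} C. W. Davis, T. Martin and C. Otto, Moves relating C-complexes: a correction to Cimasoni's ``A geometric construction of the Conway potential function'', Topology Appl. 302 (2021).
\bibitem[De]{De} C. N. Delzell, A finiteness theorem for open semi-algebraic sets, with applications to Hilbert's 17th problem, Contemp. Math. 8 (1982), 79--97.
\bibitem[Kn]{Kn} M. Knebusch, On the local theory of signatures and reduced quadratic forms, Abh. Math. Sem. Univ. Hamburg 51 (1981), 149--195.
\bibitem[Le]{Le} J. Levine, The module of a 2-component link, Comment. Math. Helv. 57 (1982), 377--399.
\bibitem[Li]{Li} C. Livingston, Signature functions of knots, arXiv:1709.00732.
\bibitem[Ma]{Ma} M. Marshall, \emph{Spaces of Orderings and Abstract Real Spectra}, Lecture Notes in Math. 1636, Springer, 1996.
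\bibitem[MP]{MP} C. McCrory and A. Parusi\'nski, Algebraically constructible functions, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 527--552.
\bibitem[PS]{PS} A. Parusi\'nski and Z. Szafraniec, Algebraically constructible functions and signs of polynomials, Manuscripta Math. 93 (1997), 443--456.
\bibitem[Si]{Si} G. Simian, Algebraic concordance groups for links, arXiv:2607.25931.
\end{thebibliography}

\end{document}
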